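\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\olo}{\mathcal{O}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[SLag smoothings, hidden symmetry and slope inequalities]{Special Lagrangian smoothings, hidden symmetry and slope inequalities}
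\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stoppa constructed pairs of special Lagrangian (\emph{sLag}) sections, in the mirror of $\Bl_p\PP^n$ with a Calabi ansatz metric, whose union can be smoothed when Joyce's slope inequality holds. These examples occur for a dense set of K\"ahler parameters at large volume, and the inequality was shown to be necessary only for smoothings with Calabi symmetry.

Here we remove the symmetry assumption on the smoothing and the restrictions on the parameters. In every dimension, for every K\"ahler class, and for every pair of line bundles which agree on the exceptional divisor, we determine all sLag integral cycles in the universal cover of the mirror which have the ends of the connected sum. There is exactly one if explicit slope inequalities hold, and it is smooth. On the wall there is only the union of two sections, and in all other cases there is none. The main step is a maximum principle which forces sLags to inherit the $U(n)$ symmetry of the metric, although $U(n)$ does not act on the mirror.

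In dimension two we prove the same result for every toric K\"ahler metric, using optimal transport and positivity of intersections.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Special Lagrangian smoothings}
Let $L_1, L_2$ be compact special Lagrangian (sLag) submanifolds of the same phase in an almost Calabi-Yau manifold of dimension $n>2$, meeting transversely at a single point, of type $1$. Joyce (\cite{Joyce}, Theorem 9.10) studied small deformations of the ambient structure for which the K\"ahler class remains trivial on $L_1$ and $L_2$. He showed that, on the side where
\[
\arg\int_{L_2}\Omega<\arg\int_{L_1}\Omega,
\]
there is a sLag connected sum, which degenerates to $L_1\cup L_2$ with the deformation. In the picture of Thomas and Yau \cite{Thomas, ThomasYau}, the connected sum is unstable on the other side and should have no sLag representative there.

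Stoppa (\cite{Stoppa}, Theorem 1.4) found a non-compact analogue in the Leung-Yau-Zaslow mirror of $X=\Bl_p\PP^n$, for a K\"ahler form with Calabi symmetry. For a dense set of rays in the K\"ahler cone, and at a large scale, he produced two sLag sections which are tangent at infinity, and a sLag smoothing of their union on the stable side. On the unstable side he excluded smoothings which are \emph{multi-sections with Calabi symmetry}.

\subsection{Outline}
We strengthen this result in four directions.
\begin{enumerate}
\item[$(i)$] The slope inequality is necessary with no assumption of symmetry, graphicality or smoothness. The smoothing is unique in the same generality.
\item[$(ii)$] The existence criterion holds on the whole K\"ahler cone, at all scales, for all pairs of line bundles with the same restriction to the exceptional divisor.
\item[$(iii)$] Every ray of the K\"ahler cone carries examples given by genuine line bundles. For real line bundles, every class carries examples of all possible phases.
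\item[$(iv)$] For $n=2$ the Calabi ansatz is not needed for the metric either.
\end{enumerate}
These results are Theorems \ref{MainThm}, \ref{JoyceThm}, \ref{SymThm} and \ref{SurfThm}. Uniqueness and non-existence are statements in the universal cover of the mirror; see Remark \ref{LiftRmk}.

\subsection{Toric mirrors}\label{MirrorSec}
We follow \cite{LYZ} and \cite{CollinsYau}, Section 9. Let $n\geq2$ and let $\omega$ be a toric K\"ahler form on $X$ in the class $aH-bE$, $a>b>0$. Its momentum polytope is
\[
\Delta=\{y\in\R^n : y_j\geq0,\ b\leq x\leq a\},\qquad x=y_1+\dots+y_n.
\]
On the open orbit $\omega$ has a strictly convex potential $\varphi(\xi)$, $\xi\in\R^n$, and $y=\nabla\varphi$ is a diffeomorphism onto the interior $\Delta^o$. Its inverse is $\xi=\nabla u(y)$, where $u$ is the symplectic potential. The mirror $M$ and its universal cover are
\[
M=\tM/\ii\Z^n,\qquad \tM=\{w=y+\ii\eta : y\in\Delta^o,\ \eta\in\R^n\}\subset\C^n,
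\]
with metric $g=\sum u_{jk}(dy_j\,dy_k+d\eta_j\,d\eta_k)$ and forms
\[
\omega_M=\sum_j d\xi_j\wedge d\eta_j,\qquad \Omega=dw_1\wedge\dots\wedge dw_n.
\]
We set
\[
z=w_1+\dots+w_n,\qquad \sigma_j=e^{\xi_j}/(e^{\xi_1}+\dots+e^{\xi_n}).
\]
Thus $x=\Rea z$, and $\sigma$ takes values in the open simplex $\Sigma=\{\sigma_j>0,\ \sum\sigma_j=1\}$. We orient $\Sigma$ by
\[
\vol_\Sigma=\sum_j(-1)^{j-1}\sigma_j\,d\sigma_1\wedge\dots\wedge\widehat{d\sigma_j}\wedge\dots\wedge d\sigma_n.
\]
Since $X$ is a $\PP^1$-bundle over $\PP^{n-1}$ with sections $H$ and $E$, we have $y_j\to0$ iff $\sigma_j\to0$; $x\to a$ iff $\max\xi_j\to+\infty$; and $x\to b$ iff $\max\xi_j\to-\infty$.

A bounded section of $\tM\to\Delta^o$ has \emph{boundary values} $(p,q)\in\R^2$ if $\eta_j\to0$ as $y_j\to0$, $z\to a+\ii p$ as $x\to a$, and $z\to b+\ii q$ as $x\to b$. Up to a sign convention, the Leung-Yau-Zaslow transform of an invariant metric on the $\R$-line bundle $pH-qE$ is a Lagrangian section of this kind, with period $\int\Omega=((a+\ii p)^n-(b+\ii q)^n)/n!$. A Lagrangian section is graded by its \emph{lifted angle} $\sum\arctan\lambda_j\in(-\frac{n\pi}{2},\frac{n\pi}{2})$, where $\lambda_j$ are the eigenvalues of $\del\eta/\del y$. The shift $[1]$ reverses the orientation and adds $\pi$ to the angle.

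\begin{definition}
A \emph{sLag cycle} of phase $e^{\ii\theta}$ in an open subset of $\tM$ is a locally integral $n$-current $T$ without boundary whose oriented tangent planes $\Pi$ satisfy, almost everywhere,
\[
\omega_M|_\Pi=0,\qquad e^{-\ii\theta}\Omega|_\Pi>0.
\]
A \emph{limit point} of a cycle $T$ in $\tM$ is a point of the closure of $\spt T$ in $\C^n$ which lies over $\del\Delta$. We call $T$ \emph{admissible} if $\spt T$ is bounded in $\C^n$ and, for each $j$, every limit point with $y_j=0$ has $\eta_j=0$.
\end{definition}

From now on we fix real numbers $p_+>p_-$ and $q$, and write
\[
z_\pm=a+\ii p_\pm,\qquad \zeta=b+\ii q,\qquad N=p_+-p_-.
\]
We denote by $L_\pm$ Lagrangian sections with boundary values $(p_\pm,q)$.

\begin{definition}\label{RepDef}
An admissible sLag cycle $T$, of any phase, \emph{represents} $[L_+]-[L_-]$ if
\begin{enumerate}
\item[$(a)$] limit points with $x=a$ have $z\in\{z_+,z_-\}$, and those with $x=b$ have $z=\zeta$;
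\item[$(b)$] for every compactly supported $(n-1)$-form $\chi$ on $\Sigma$, and every $h\in C^\infty(\C)$ which is constant near each of $z_+,z_-,\zeta$,
\[
T\big(d(h\circ z)\wedge\sigma^*\chi\big)=\big(h(z_+)-h(z_-)\big)\int_\Sigma\chi.
\]
\end{enumerate}
\end{definition}
Admissibility and $(a)$ say that $T$ satisfies the boundary conditions of $L_+\cup L_-$, in the $C^0$ sense only. By $(a)$, the form in $(b)$ has compact support on $\spt T$, and $(b)$ says that the ends of $T$ have the same multiplicities as those of $L_+-L_-$.

\subsection{Main result for $X=\Bl_p\PP^n$}
For $t\in\R$ let
\[
Z_\pm(t)=\frac{1}{n!}\big(z_\pm^n-(b+\ii t)^n\big)
\]
be the period attached to the boundary values $(p_\pm,t)$. Consider the conditions
\begin{align}
&\arg z_+-\arg z_-<\frac{\pi}{n},\label{Angle}\\
&\Imm\big(Z_+(t)\,\overline{Z_-(t)}\big)>0\quad\text{for all } t\in I:=\Big[\frac{b}{a}p_-,\frac{b}{a}p_+\Big].\label{Slope}
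\end{align}
The second one is the slope inequality $\arg Z_+(t)<\arg(-Z_-(t))$, with arguments chosen less than $\pi$ apart. The \emph{stable locus} $\cF^+$ is the set of K\"ahler classes $(a,b)$ satisfying \eqref{Angle} and \eqref{Slope}. The \emph{wall} $\cW$ is the set where \eqref{Angle} holds, \eqref{Slope} holds with $\geq$ in place of $>$, $q\in I$, and equality occurs at $t=q$.

\begin{thm}\label{MainThm}
Let $n\geq2$, and let $\omega$ be a K\"ahler form with Calabi symmetry in any class $aH-bE$.
\begin{enumerate}
\item[$(i)$] If $(a,b)\in\cF^+$, exactly one sLag cycle represents $[L_+]-[L_-]$. It is a smooth, graded, embedded submanifold of $\tM$, diffeomorphic to $\R^n$ and bounded away from $x=b$.
\item[$(ii)$] If $(a,b)\in\cW$, exactly one sLag cycle represents $[L_+]-[L_-]$. It is the union $L_+\cup L_-[1]$ of two disjoint sLag sections with boundary values $(p_\pm,q)$.
\item[$(iii)$] In all other cases, no sLag cycle represents $[L_+]-[L_-]$.
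\item[$(iv)$] The sLags in $(i)$ are multi-sections with Calabi symmetry and form a smooth family over $\cF^+$. If $N\in\Z$, the image in $M$ of the sLag in $(i)$ or $(ii)$ has exactly $\binom{N-1}{n}$ transverse double points and no other singularity.
\end{enumerate}
\end{thm}

Across the wall, this gives Joyce's criterion for \emph{every} pair $L_+, L_-[1]$ of the same phase.

\begin{thm}\label{JoyceThm}
Fix $a$, and K\"ahler forms with Calabi symmetry in the classes $aH-bE$, $b\in(0,a)$. Suppose that for $b=b_0$ there are sLag sections $L_\pm$ with boundary values $(p_\pm,q)$ such that $L_+$ and $L_-[1]$ have the same phase. Then
\begin{enumerate}
\item[$(i)$] for each $b<b_0$ there is a unique sLag cycle $L^b$ representing $[L_+]-[L_-]$; it is smooth and connected, and $L^b\to L_+\cup L_-[1]$ smoothly on compact sets as $b\to b_0$;
\item[$(ii)$] for $b>b_0$ there is no such cycle;
\item[$(iii)$] for $b$ close to $b_0$, the condition $b<b_0$ is equivalent to
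\[
\arg\int_{[L_+]}\Omega<\arg\int_{[L_-[1]]}\Omega.
\]
\end{enumerate}
Moreover, such pairs exist in the following cases:
\begin{enumerate}
\item[$(iv)$] with real $p_\pm,q$, in every K\"ahler class and with every common lifted angle in the largest possible range $(\pi-\frac{n\pi}{2},\frac{n\pi}{2})$;
\item[$(v)$] with the line bundles $\olo(\pm H)$, on every ray of the K\"ahler cone. In this case $L_\pm$ are disjoint and $L^b$ is embedded in $M$ itself.
\end{enumerate}
\end{thm}

The examples of \cite{Stoppa} are those with $p_+p_-=0$. For all integral data, the extension group in \cite{Stoppa}, Theorem 1.4 $(iv)$ is $H^0(X,\olo(NH))$, so it is still nonzero. Part $(iv)$ and Remark \ref{CountRmk} address the expectation about phases in \cite{Stoppa}, Remark 1.5.

The main new ingredient is the following result, which needs no boundary condition along $x=a$ or $x=b$.

\begin{thm}\label{SymThm}
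If $\omega$ has Calabi symmetry, then so does every admissible sLag cycle. That is, an admissible sLag cycle of phase $e^{\ii\theta}$ is a locally finite sum, with positive integer multiplicities, of submanifolds
\[
L_\gamma=\{z\sigma : z\in\gamma,\ \sigma\in\Sigma\},
\]
where $\gamma$ is a component of a level set of $\Imm(e^{-\ii\theta}z^n)$ in the strip $b<\Rea z<a$.
\end{thm}

\begin{rmk}\label{DiffRmk}
Three points of \cite{Stoppa}, Theorem 1.4 appear here in a different form.
\begin{enumerate}
\item The sections are stated there to be disjoint, and the smoothings embedded. By Theorem \ref{MainThm} $(iv)$ this is true in $\tM$, but in $M$ it holds only when $N\leq n$.
\item Both sections are stated there to persist as sLags on both sides of the wall. Proposition \ref{PersistProp} shows that at least one of them ceases to exist on the unstable side. So we only use their classes away from the wall.
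\item We use the periods of $\Omega$, as Joyce does, rather than Landau-Ginzburg periods. The two are compared in \cite{Stoppa}, Section 5, through an expansion in the scale parameter. We do not claim that their walls agree at a finite scale.
\end{enumerate}
\end{rmk}

Theorem \ref{SymThm} is proved in Section \ref{SymSec}. The proofs of Theorems \ref{MainThm} and \ref{JoyceThm} are completed in Section \ref{SlopeSec}.

\subsection{Main result for arbitrary toric metrics, $n=2$}

\begin{thm}\label{SurfThm}
Let $\omega$ be any toric K\"ahler form on $\Bl_p\PP^2$.
\begin{enumerate}
\item[$(i)$] Parts $(i)$, $(ii)$ and $(iii)$ of Theorem \ref{MainThm} hold.
\item[$(ii)$] Suppose $N\in\Z$ and $(a,b)\in\cF^+$. Then there is a family of distinct, connected, properly \emph{embedded} sLags in $M$, parametrised by an open simplex of dimension $\binom{N-1}{2}$. Outside a compact set they lift to $\tM$ and satisfy the boundary conditions of $L_+\cup L_-$. If $a$ is fixed and $\omega$ converges smoothly to a K\"ahler form with class in $\cW$, they converge as currents to the image of $L_+\cup L_-[1]$.
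\end{enumerate}
\end{thm}
Theorem \ref{SurfThm} is proved in Section \ref{SurfSec}. We do not know whether its first part extends to $n\geq3$.

\subsection{Relation to Thomas-Yau conjectures and earlier work}

\begin{rmk}\label{LiftRmk}
The connected sum of $L_+$ and $L_-[1]$ along $x=b$ is the Lagrangian $L_\gamma$, for an arc $\gamma$ from $z_-$ to $z_+$ in the strip. A bounded isotopy of its image in $M$ which respects the boundary conditions lifts to $\tM$. So Theorem \ref{MainThm} decides whether this isotopy class contains a sLag, which is the question asked by Thomas and Yau. We do not classify sLags in $M$ which do not lift. Theorem \ref{SurfThm} $(ii)$ shows that uniqueness fails once they are allowed.
\end{rmk}

The sLags $L_\gamma$ are counterparts of the $SO(n)$-invariant examples of Harvey and Lawson \cite{HL}. The level curves were studied by Jacob and Sheu \cite{JacobSheu} for the deformed Hermitian Yang-Mills equation, and the idea of obtaining smoothings from a curve with a vertical tangent is Stoppa's. Floer theory gives other approaches to uniqueness and to phase inequalities, under exactness or unobstructedness assumptions \cite{ThomasYau, IJO, LiTY}. We do not use it.

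When a group acts on the ambient Calabi-Yau manifold, its moment maps are harmonic on sLags, so sLags inherit the symmetries of their ends; see \cite{Haskins}, Proposition 3.6 and \cite{BEL}. In our case $U(n)$ acts on $X$ but not on $M$. Lemma \ref{KeyLem} provides a substitute for the square of a moment map, which we combine with an argument of Omori-Yau type \cite{Yau}.

In dimension two, our construction solves a Monge-Amp\`ere obstacle problem of the kind studied by Savin \cite{Savin} and then doubles the gradient graph by a reflection. Such a doubling appears in Li's sLag pair of pants \cite{LiPants}. Graphicality is proved by a degree argument in \cite{BEL}, for a different problem.

\section{Lagrangians with Calabi symmetry}\label{CalabiSec}
In Sections \ref{CalabiSec}--\ref{SlopeSec} the form $\omega$ has Calabi symmetry, that is, $\varphi$ is a function of $\rho=\log\sum e^{\xi_j}$. Then $x=d\varphi/d\rho$ and
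\begin{equation}\label{CalabiEq}
y=x\sigma,\qquad \xi_j=\log\sigma_j+\rho(x),\qquad \rho'(x)>0.
\end{equation}
Let $S=\{z\in\C : b<\Rea z<a\}$. The map $\Phi(z,\sigma)=z\sigma$ is a diffeomorphism from $S\times\Sigma$ onto the closed submanifold
\[
Y=\{\eta_1/y_1=\dots=\eta_n/y_n\}\subset\tM.
\]
From \eqref{CalabiEq} and $\sum d\sigma_j=0$ we get
\begin{equation}\label{Pullback}
\Phi^*\omega_M=\rho'(x)\,dx\wedge d\Imm z,\qquad \Phi^*\Omega=\tfrac1n\,d(z^n)\wedge\vol_\Sigma.
\end{equation}
So for each oriented embedded curve $\gamma\subset S$ the submanifold $L_\gamma=\Phi(\gamma\times\Sigma)$ is Lagrangian. It is special of phase $e^{\ii\theta}$ iff $e^{-\ii\theta}d(z^n)>0$ along $\gamma$. If $\gamma$ is the graph of a function $f$, then $L_\gamma$ is the section $\eta=f(x)y/x$, with lifted angle
\begin{equation}\label{Lifted}
(n-1)\arctan(f/x)+\arctan f'.
\end{equation}

A component of a level set of $\Imm(e^{-\ii\theta_0}z^n)$ in the half plane $\Rea z>0$ is either a ray from the origin, or a curve
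\[
C_{\theta,c}=\{Re^{\ii\phi} : |\phi|<\tfrac\pi2,\ 0<\theta-n\phi<\pi,\ R^n\sin(\theta-n\phi)=c\}
\]
with $c>0$ and $\theta\equiv\theta_0$ modulo $\pi$. We orient $C_{\theta,c}$ by increasing $\phi$.

\begin{lemma}\label{CurveLem}
Along $C_{\theta,c}$ we have $e^{-\ii\theta}d(z^n)>0$, and the tangent vector has argument
\[
\alpha=\theta-(n-1)\phi\in(\phi,\phi+\pi).
\]
Set $\psi=(\theta-\frac\pi2)/(n-1)$. Then $dx/d\phi<0$ for $\phi<\psi$, and $dx/d\phi>0$ for $\phi>\psi$.
\end{lemma}
\begin{proof}
On the curve, $e^{-\ii\theta}z^n=c\cot(\theta-n\phi)-\ii c$. Differentiating gives the first two claims. Since $\alpha\in(-\frac\pi2,\frac{3\pi}2)$, the sign of $\cos\alpha$ is that of $\frac\pi2-\alpha=(n-1)(\phi-\psi)$.
\end{proof}

\begin{lemma}\label{LeafLem}
A sLag cycle $T$ in $\tM$ with support in $Y$ has the form given in Theorem \ref{SymThm}.
\end{lemma}
\begin{proof}
We regard $T$ as a cycle in $S\times\Sigma$. Let $\Pi$ be one of its tangent planes. By \eqref{Pullback}, $dz(\Pi)$ is at most a line. So $\Pi$ is the product of a line with $T\Sigma$, and $e^{-\ii\theta}d(z^n)$ is positive on that line. Work in a small product chart with coordinates $(c_1,c_2,\sigma)$, where $c_1+\ii c_2=e^{-\ii\theta}z^n$. Then $T$ is a positive measure times the constant $n$-vector tangent to the slices $c_2=\text{const}$. The condition $\del T=0$ says that this measure is invariant under translations in $c_1$ and $\sigma$. Hence it is the product of Lebesgue measure on the slices with a measure in $c_2$. Its $n$-dimensional density is a positive integer almost everywhere, so the latter measure is a locally finite sum of atoms of integer mass. The multiplicities are locally constant along the leaves $L_\gamma$, hence constant.
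\end{proof}

\section{Hidden symmetry of sLag cycles}\label{SymSec}

\subsection{A maximum principle}
This Subsection applies to any toric metric. Norms, inner products and gradients refer to $g$. We identify tangent spaces with $\C^n$, with standard basis $e_j$. Note that $d\xi_j=g(e_j,\cdot)$.

Let $\Pi$ be a Lagrangian plane. Every vector has a unique orthogonal decomposition $v=A+\ii B$ with $A,B\in\Pi$, and we write $v^\top=A$. Given a real linear map $\lambda\colon\C^n\to\C$, set $\lambda^\Pi(v)=\lambda(A)+\ii\lambda(B)$. This is complex linear and agrees with $\lambda$ on $\Pi$, so
\begin{equation}\label{Contract}
(\lambda\wedge\iota_v\Omega)|_\Pi=\lambda^\Pi(v)\,\Omega|_\Pi.
\end{equation}
For a vector field $V=\sum V_je_j$, with complex valued $V_j$, define
\[
\dv_\Pi V=\Rea\sum_j(dV_j)^\Pi(e_j).
\]
For a real function $h$ we have $\dv_\Pi(hV)=h\dv_\Pi V+dh(V^\top)$.

Let $T$ be a sLag cycle, and let $\mu_T$ be the positive measure obtained by restricting $e^{-\ii\theta}\Omega$ to $T$. Its support is $\spt T$. Evaluating $\del T=0$ on $\Rea(e^{-\ii\theta}\iota_V\Omega)$ and using \eqref{Contract}, we find
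\begin{equation}\label{FirstVar}
\int\dv_\Pi V\,d\mu_T=0
\end{equation}
for every $C^1$ field $V$ whose support meets $\spt T$ in a compact set. Here $\Pi$ is the tangent plane of $T$.

\begin{lemma}\label{MaxLem}
Let $T$ be a sLag cycle in an open set $O\subset\tM$, let $f\in C^\infty(O)$, and suppose $K=\spt T\cap\{f\geq c\}$ is compact. If $\dv_\Pi\nabla f>0$ for all Lagrangian planes at points of $K$, then $f\leq c$ on $\spt T$.
\end{lemma}
\begin{proof}
Apply \eqref{FirstVar} to $V=(f-c)_+^2\nabla f$. The integrand is
\[
(f-c)_+^2\dv_\Pi\nabla f+2(f-c)_+|(\nabla f)^\top|^2.
\]
It vanishes where $f\leq c$ and is positive where $f>c$. So the open set $\{f>c\}$ is $\mu_T$-null.
\end{proof}

\begin{lemma}\label{BarrierLem}
There is a smooth proper function $\Psi\colon\Delta^o\to[0,\infty)$ such that $\dv_\Pi\nabla\Psi\leq n$ for all Lagrangian planes in $\tM$.
\end{lemma}
\begin{proof}
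Fix $y^0\in\Delta^o$ and take $\Psi=\varphi(\xi)-\sum y^0_j\xi_j+u(y^0)$. As a function of $\xi\in\R^n$ this is strictly convex with minimum $0$, hence proper. Its gradient is $\sum(y_j-y_j^0)e_j$, so $\dv_\Pi\nabla\Psi=\sum dy_j(e_j^\top)$. This is the trace of the composition of the orthogonal projections $\R^n\to\Pi\to\R^n$, which is at most $n$.
\end{proof}

\subsection{The key inequality}
Set $v=e_1-e_2$ and $r=\xi_1-\xi_2$. The only consequence of Calabi symmetry needed here is $r=\log(y_1/y_2)$, which gives
\begin{equation}\label{vEq}
g(v,\cdot)=dr=\frac{dy_1}{y_1}-\frac{dy_2}{y_2},\quad g(\ii v,\cdot)=\frac{d\eta_1}{y_1}-\frac{d\eta_2}{y_2},\quad |v|^2=\frac1{y_1}+\frac1{y_2}.
\end{equation}
Write $t_j=\eta_j/y_j$ and
\[
Q=y_1y_2(t_1-t_2)^2=\eta_1^2e^{-r}+\eta_2^2e^{r}-2\eta_1\eta_2.
\]

\begin{lemma}\label{KeyLem}
Let $\Pi$ be any Lagrangian plane, and write $v=A+\ii B$ with $A,B\in\Pi$. Then
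\[
\dv_\Pi\nabla Q=y_1y_2\big(|B+t_1A|^2+|B+t_2A|^2\big)\geq\frac{|v|^2}{2+t_1^2+t_2^2}\,Q.
\]
\end{lemma}
\begin{proof}
We have
\[
dQ=(\eta_2^2e^r-\eta_1^2e^{-r})\,dr+2(\eta_1y_2-\eta_2y_1)\Big(\frac{d\eta_1}{y_1}-\frac{d\eta_2}{y_2}\Big).
\]
Since $y_1^2e^{-r}=y_2^2e^r=y_1y_2$, it follows from \eqref{vEq} that
\[
\nabla Q=(w_1^2e^{-r}-w_2^2e^r)\,v.
\]
Now $(dw_1)^\Pi(v)=1$, $(dw_2)^\Pi(v)=-1$ and $(dr)^\Pi(v)=|A|^2+\ii g(A,B)$. So
\[
\dv_\Pi\nabla Q=\Rea\Big(2w_1e^{-r}+2w_2e^r-(w_1^2e^{-r}+w_2^2e^r)\big(|A|^2+\ii g(A,B)\big)\Big).
\]
The first two terms contribute $2(y_2+y_1)=2y_1y_2(|A|^2+|B|^2)$. Also $w_1^2e^{-r}=y_1y_2(1+\ii t_1)^2$ and $w_2^2e^r=y_1y_2(1+\ii t_2)^2$. Therefore
\[
\dv_\Pi\nabla Q=y_1y_2\sum_{j=1,2}\Big(|A|^2+|B|^2-(1-t_j^2)|A|^2+2t_j\,g(A,B)\Big),
\]
which is the stated identity. Put $D_j=B+t_jA$. Then $(t_1-t_2)A=D_1-D_2$ and $(t_1-t_2)B=t_1D_2-t_2D_1$. By the Cauchy-Schwarz inequality,
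\[
(t_1-t_2)^2|v|^2\leq(2+t_1^2+t_2^2)(|D_1|^2+|D_2|^2).\qedhere
\]
\end{proof}

A priori $Q$ may be unbounded on an admissible cycle. We get around this by translating the cycle.

\begin{proof}[Proof of Theorem \ref{SymThm}]
Let $T$ be admissible and set
\[
\tau=\frac{\eta_1y_2-\eta_2y_1}{y_1+y_2}.
\]
Then $\tau\to0$ on $\spt T$ as $\min(y_1,y_2)\to0$. Indeed, it is enough to check this along sequences which converge in $\C^n$. If just one of $y_1,y_2$ tends to $0$, so does the corresponding $\eta_j$, and the claim is clear. If both do, we use $|\tau|\leq\max(|\eta_1|,|\eta_2|)$.

Suppose $\tau>\varepsilon>0$ at some point of $\spt T$. Translation by $-\ii\varepsilon v$ preserves $g$, $\omega_M$ and $\Omega$, and lowers $\tau$ by $\varepsilon$. So the translate $T'$ is a sLag cycle containing a point $w^*$ with $\tau(w^*)>0$, and $y_1,y_2$ are bounded below on
\[
K_0=\spt T'\cap\{\tau\geq0\}.
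\]
Hence $t_1$, $t_2$ and $Q$ are bounded on $K_0$. By Lemma \ref{KeyLem} there is $\kappa>0$ such that $\dv_\Pi\nabla Q\geq\kappa Q$ on $K_0$.

Let $c=Q(w^*)/2>0$ and $f=Q-\delta\Psi$, where $\delta>0$ is so small that $f(w^*)>c$ and $n\delta<\kappa c$. The set $K=K_0\cap\{f\geq c\}$ is compact, because $\Psi$ and $\eta$ are bounded on it. We have $Q\geq c$ on $K$, so $K$ lies in $O=\{\tau>0\}$, and
\[
\dv_\Pi\nabla f\geq\kappa c-n\delta>0\quad\text{on }K.
\]
Lemma \ref{MaxLem}, applied to $T'$ in $O$, gives $f(w^*)\leq c$, a contradiction.

Thus $t_1\leq t_2$ on $\spt T$. The same holds for every ordered pair of indices, so $\spt T\subset Y$. We conclude by Lemma \ref{LeafLem}.
\end{proof}

\section{Construction of sLag sections and multi-sections}\label{ConstrSec}

\subsection{The arc $\gamma$}
Write $\phi_\pm=\arg z_\pm$. If $z_+$ and $z_-$ lie on a curve $C_{\theta,c}$, then \eqref{Angle} holds. Conversely, assume \eqref{Angle}. Then $z\mapsto z^n$ maps the sector $\phi_-\leq\phi\leq\phi_+$ bijectively onto a sector of angle less than $\pi$. We let $\gamma$ be the preimage of the segment $[z_-^n,z_+^n]$. It is the only arc of a curve $C_{\theta,c}$ which joins $z_-$ to $z_+$. It depends smoothly on $a$, and does not depend on $b$ or $q$.

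\begin{lemma}\label{ArcLem}
The function $x$ attains its minimum on $\gamma$ at a unique point $\zeta_*=x_*+\ii q_*$, with $0<x_*<a$, where the tangent is vertical. The arc $\gamma$ is the union of the graphs of functions $f_-\leq f_+$ on $[x_*,a]$, with lifted angles $\theta-\pi$ and $\theta$. The difference $f_+-f_-$ increases from $0$ to $N$, with positive derivative on $(x_*,a]$.
\end{lemma}
\begin{proof}
We use Lemma \ref{CurveLem}. Since $x=a$ at both ends, $\psi\in(\phi_-,\phi_+)$, and $\zeta_*$ is the point with $\phi=\psi$. The parts $\phi>\psi$ and $\phi<\psi$ are graphs of functions $f_+$ and $f_-$. They satisfy
\[
\arctan f_+'=\alpha>\phi>\psi,\qquad \arctan f_-'=\alpha-\pi<\phi<\psi.
\]
So $f_+'>f_-'$, and \eqref{Lifted} gives the lifted angles.
\end{proof}

If $b<x_*$, the interior of $\gamma$ lies in $S$. It defines a properly embedded, graded sLag multi-section $L_\gamma\cong\R^n$, folded along $x=x_*$. If $\zeta=\zeta_*$, then $\gamma\cap S$ has two components, and $L_{\gamma\cap S}=L_+\cup L_-[1]$ for the sLag sections with profiles $f_\pm$. These are tangent at infinity in the sense of \cite{Stoppa}. In both cases the resulting cycle is admissible and satisfies Definition \ref{RepDef}.

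\begin{lemma}\label{DoubleLem}
If $N\in\Z$, then in both cases the image in $M$ has exactly $\binom{N-1}{n}$ transverse double points and no other singularity.
\end{lemma}
\begin{proof}
There is one point in each fibre over $x=x_*$, if $b<x_*$, and there are two sheets over $x>x_*$. The difference of the sheets is the map $y\mapsto(f_+-f_-)(x)\,y/x$. By Lemma \ref{ArcLem} this is a diffeomorphism onto the open simplex $\{m_j>0,\ \sum m_j<N\}$. So the double points are transverse, and correspond to the $\binom{N-1}{n}$ integral points of this simplex.
\end{proof}

\subsection{Pairs of the same phase}
\begin{proof}[Proof of Theorem \ref{JoyceThm} $(iv)$, $(v)$]
Fix $a>b>0$ and $\theta\in(\pi-\frac{n\pi}2,\frac{n\pi}2)$. Then $\psi=(\theta-\frac\pi2)/(n-1)$ lies in $(-\frac\pi2,\frac\pi2)$. Set $q=b\tan\psi$. Since $\theta-n\psi=\frac\pi2-\psi\in(0,\pi)$, the point $\zeta=b+\ii q$ lies on a curve $C_{\theta,c}$, and $x$ attains its minimum there. The interval $[\frac{\theta-\pi}{n},\frac\theta n]$ is contained in $(-\frac\pi2,\frac\pi2)$, so $x\to\infty$ at both ends of the curve. Hence the curve crosses $x=a$ at two points $z_\pm$, and for these $\zeta=\zeta_*$. This proves $(iv)$. The range is the largest possible because $\theta$ and $\theta-\pi$ must both be lifted angles of sections.

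Now take $(p_+,p_-,q)=(1,-1,0)$. Condition \eqref{Angle} means $a>\cot\frac{\pi}{2n}$. By symmetry $\theta=\frac\pi2$, $q_*=0$ and $x_*^n=\Rea(a+\ii)^n$. The ratio $x_*/a$ is continuous in $a$. It tends to $0$ as $a\to\cot\frac\pi{2n}$ and to $1$ as $a\to\infty$. So the curve $b=x_*(a)$ meets every ray of the K\"ahler cone. Since $N=2\leq n$, Lemma \ref{DoubleLem} gives $(v)$.
\end{proof}

\begin{rmk}\label{CountRmk}
By Theorem \ref{MainThm}, the proof of $(iv)$ produces all pairs of the same phase. On a fixed ray of the K\"ahler cone, $q/N$ is a real analytic function of $\theta$ which vanishes only at $\theta=\frac\pi2$. So it is rational for only countably many $\theta$. Thus on a fixed ray real line bundles realise all phases, but genuine line bundles cannot, at any scale.
\end{rmk}

\section{Proofs of slope inequalities}\label{SlopeSec}

\begin{prop}\label{SlopeProp}
Assume \eqref{Angle}. Then $(a,b)\in\cF^+$ iff $b<x_*$, and $(a,b)\in\cW$ iff $\zeta=\zeta_*$.
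\end{prop}
\begin{proof}
The function $\lambda\mapsto\Imm\big((z_+^n-\lambda)\overline{(z_-^n-\lambda)}\big)$ is real affine on $\C$. It vanishes on the line through $z_\pm^n$, and it is positive at $0$ by \eqref{Angle}. As $t$ runs through $I$, the argument of $b+\ii t$ runs through $[\phi_-,\phi_+]$. Let $\gamma_t$ be the point of $\gamma$ with this argument. Taking $\lambda=(b+\ii t)^n$, we see that $\Imm(Z_+(t)\overline{Z_-(t)})$ has the sign of $|\gamma_t|-|b+\ii t|$. This is the sign of $\Rea\gamma_t-b$, and both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Existence in $(i)$ and $(ii)$, and all of $(iv)$, follow from Section \ref{ConstrSec} and Proposition \ref{SlopeProp}.

Conversely, let $T$ represent $[L_+]-[L_-]$. By Theorem \ref{SymThm} we have $T=\sum m_kL_{\gamma_k}$, where the $\gamma_k$ are components of level sets in $S$ of one function $\Imm(e^{-\ii\theta}z^n)$. Each $\gamma_k$ is bounded, so it is an arc with two distinct endpoints on $\del S$. By $(a)$, these lie in $\{z_+,z_-,\zeta\}$. Only one level curve passes through each point of the half plane, so the sum is finite. Condition $(b)$ becomes
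\begin{equation}\label{BdryEq}
\sum m_k\,\del\gamma_k=[z_+]-[z_-].
\end{equation}
Hence $z_+$ and $z_-$ lie in the same connected component of $\bigcup\overline{\gamma_k}$, and so on the same level curve $C$. It is not a ray, because $\phi_+\neq\phi_-$. So \eqref{Angle} holds, and $C\cap\{x\leq a\}=\gamma$ by Lemma \ref{CurveLem}.

Every $\gamma_k$ has an endpoint at $z_+$ or $z_-$, so it lies in $\gamma$. By connectedness $\bigcup\overline{\gamma_k}=\gamma$. Thus $\gamma$ lies in $\{x\geq b\}$ and meets $x=b$ at most at $\zeta$. This means that $b<x_*$ or $\zeta=\zeta_*$, that is, $(a,b)\in\cF^+\cup\cW$. Finally, \eqref{BdryEq} fixes the orientations and multiplicities, so $T=L_{\gamma\cap S}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{JoyceThm} $(i)$--$(iii)$]
For $b=b_0$ the sLag cycle $L_+-L_-$ represents $[L_+]-[L_-]$ and has limit points on $x=b_0$. By Theorem \ref{MainThm} we are on the wall, so $\zeta_*=b_0+\ii q$. Parts $(i)$ and $(ii)$ now follow from Theorem \ref{MainThm} and Proposition \ref{SlopeProp}. The convergence is immediate, since $L^b=L_\gamma$ is a fixed submanifold of $\C^n$ whose part in $\{x>b_0\}$ is $L_+\cup L_-$.

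The two periods in $(iii)$ are $(z_+^n-\zeta^n)/n!$ and $(\zeta^n-z_-^n)/n!$. Let $\theta_+(b)$ and $\theta_-(b)$ be their arguments, chosen continuously with $\theta_\pm(b_0)=\theta$. At $b=b_0$ we have $\zeta^{n-1}=-\ii|\zeta|^{n-1}e^{\ii\theta}$, so
\begin{equation}\label{DerivEq}
\theta_\pm'(b_0)=\pm\frac{n|\zeta|^{n-1}}{|z_\pm^n-\zeta^n|}.
\end{equation}
Thus $\theta_+-\theta_-$ has the sign of $b-b_0$ near $b_0$.
\end{proof}

\begin{prop}\label{PersistProp}
In the situation of Theorem \ref{JoyceThm}, let $b>b_0$ be close to $b_0$. Then for at least one choice of sign there is no sLag section with boundary values $(p_\pm,q)$.
\end{prop}
\begin{proof}
Suppose both exist. By Theorem \ref{SymThm} they are given by arcs of level curves in $\{x\geq b\}$ joining $\zeta$ to $z_\pm$. Since $\phi_-<\arg\zeta<\phi_+$, these arcs lie on curves $C_{\theta_\pm(b),c_\pm}$. With our orientations, the first starts at $\zeta$ and the second ends there. Lemma \ref{CurveLem} then gives
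\[
\theta_+(b)\leq(n-1)\arg\zeta+\tfrac\pi2\leq\theta_-(b),
\]
which contradicts \eqref{DerivEq}.
\end{proof}

\section{Arbitrary toric metrics in dimension two}\label{SurfSec}
Let $n=2$. We first make the stability condition explicit. Put $\bar p=(p_++p_-)/2$ and define
\begin{equation}\label{ThetaEll}
\theta\in(0,\pi),\quad \cot\theta=-\bar p/a,\qquad \ell=\tfrac12N\sin\theta.
\end{equation}
The function $s=\Rea(e^{-\ii\theta}z)$ takes the values $\pm\ell$ at $z_\pm$, and $\sin\theta\,\Imm(e^{-\ii\theta}z^2)=s^2-x^2$. Condition \eqref{Angle} reads $a^2+p_+p_->0$, or equivalently $\ell<a$. In that case $\gamma$ is an arc of the hyperbola $x^2-s^2=a^2-\ell^2$, and $\zeta_*$ is its point with $s=0$. So by Proposition \ref{SlopeProp}
\begin{equation}\label{SurfStab}
\cF^+=\{\ell^2<a^2-b^2\},\qquad \cW=\{\ell^2=a^2-b^2,\ s(\zeta)=0\}.
\end{equation}

\begin{rmk}
Here $q_*=\bar p\,\big(1-N^2/(4a^2+4\bar p^2)\big)^{1/2}$, which is strictly monotone in $a$ if $\bar p\neq0$. Starting from a point of $\cW$, move slightly along the curve $b=x_*(a)$. Then the inequality \eqref{Slope} is strict at $t=q$, but Theorem \ref{MainThm} $(iii)$ applies. So when both $a$ and $b$ vary, the single inequality at $t=q$ cannot replace \eqref{Slope}.
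\end{rmk}

From now on $\omega$ is any toric K\"ahler form, and $F=\det D^2\varphi$. The measure $F\,d\xi$ has total mass $|\Delta|=(a^2-b^2)/2$.

\subsection{Pseudoholomorphic curves}
For the moment let $\theta$ be arbitrary, and set $P_j=\Rea(e^{-\ii\theta}w_j)$. For a nonzero $k\in\R^2$ put $k^\perp=(k_2,-k_1)$ and
\[
\pi_k=(\xi\cdot k^\perp,\ P\cdot k)\colon\tM\to\R^2.
\]
In particular $\pi_{(1,1)}=(r,s)$, with $r=\xi_1-\xi_2$ and $s=P_1+P_2$. Since $\iota_{k^\perp}\Omega=d(w\cdot k)$, formula \eqref{Contract} shows that, on a Lagrangian plane where $e^{-\ii\theta}\Omega$ is real,
\begin{equation}\label{Positive}
d(\xi\cdot k^\perp)\wedge d(P\cdot k)=|(k^\perp)^\top|^2\,e^{-\ii\theta}\Omega.
\end{equation}
If $\sin\theta\neq0$, then $(\xi,P)$ are global coordinates on $\tM\cong\R^4$, and
\begin{equation}\label{MAForms}
\sin\theta\;\omega_M=\sum_j d\xi_j\wedge dP_j,\quad \sin\theta\,\Imm(e^{-\ii\theta}\Omega)=dP_1\wedge dP_2-F\,d\xi_1\wedge d\xi_2.
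\end{equation}
So the fibres of $\pi_k$ are sLag, of phase $e^{\ii\theta}$ when suitably oriented.

The closed self-dual form $\Rea(e^{-\ii\theta}\Omega)$ and the conformal class of $g$ define an almost K\"ahler structure $J$. Its complex lines are exactly the sLag planes of phase $e^{\ii\theta}$. We use two known facts.
\begin{enumerate}
\item[(F1)] In an almost K\"ahler four-manifold, a locally integral $2$-cycle with positively oriented complex tangent planes is a locally finite sum, with positive integer multiplicities, of proper, connected, possibly branched $J$-holomorphic curves (\cite{Taubes}, Section 6; see also \cite{RiviereTian, Chang}).
\item[(F2)] Two such curves either have the same image or meet in isolated points. An isolated intersection has positive index, and so persists under small perturbations. The index is $1$ only for a transverse intersection at smooth points (\cite{McDuffSalamon}, Section 2.4 and Appendix E).
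\end{enumerate}

\begin{lemma}\label{GraphLem}
Suppose $\sin\theta\neq0$. Let $T$ be a sLag cycle in an open subset of $\tM$, containing no open piece of a fibre of $\pi_k$. Suppose almost every fibre meets $T$ at most once, counted with multiplicity. Then $T$ is a smooth surface of multiplicity one, and $\pi_k$ maps it diffeomorphically onto an open set.
\end{lemma}
\begin{proof}
Every fibre meets $T$ in isolated points of positive index. The sum of finitely many of these indices is a lower bound for the number of intersections with a generic nearby fibre. So every fibre meets $T$ at most once, transversely, at a smooth point of multiplicity one.
\end{proof}

\subsection{Necessity of the slope inequality}
Set
\[
G(r,\xi_2)=\int_{-\infty}^{\xi_2}F(r+t,t)\,dt.
\]
As $\omega$ is smooth along $H$ and $E$, the integrand decays exponentially, locally uniformly in $r$. The function $G$ is positive and strictly increasing in $\xi_2$, and $\int G(r,\infty)\,dr=|\Delta|$.

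\begin{prop}\label{NecProp}
Let $T$ represent $[L_+]-[L_-]$. Then its phase is given by \eqref{ThetaEll}, and $(r,s)$ maps $T$ diffeomorphically onto an open subset $\cD$ of $\R\times(-\ell,\ell)$ which contains all points with $s\neq s(\zeta)$. Define $G_T=G(r,\xi_2(r,s))$ on $\cD$, and $G_T=0$ on the rest of $\R\times(-\ell,\ell)$. Then $G_T$ is continuous in $s$, and
\begin{equation}\label{MassEq}
\int_\R G_T(r,s)\,dr=\tfrac12(a^2-b^2-\ell^2+s^2).
\end{equation}
In particular $(a,b)\in\cF^+\cup\cW$.
\end{prop}
\begin{proof}
Let $e^{\ii\theta}$ be the phase of $T$, and let $s_\pm,s_0$ be the values of $s$ at $z_\pm,\zeta$. Condition $(b)$ reads
\begin{equation}\label{bSurf}
T\big(\chi(r)\,dr\wedge d(h\circ z)\big)=\big(h(z_+)-h(z_-)\big)\int\chi,\qquad\chi\in C_c^\infty(\R).
\end{equation}
Taking $h$ to be a function of $s$, we see that the degree of $(r,s)$ on $T$ is $\mathbf 1_{s<s_+}-\mathbf 1_{s<s_-}$ almost everywhere. By \eqref{Positive} there is no cancellation in this count, and $s_+-s_-=N\sin\theta\geq0$. If $\sin\theta=0$, then $dr\wedge ds$ vanishes on $T$. By \eqref{Positive}, so does $dr=g(e_1-e_2,\cdot)$, which contradicts \eqref{bSurf}. So we may take $\theta\in(0,\pi)$.

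The fibres of $(r,s)$ are connected and unbounded in $\C^2$, so by (F2) no open piece of one lies in $T$. Lemma \ref{GraphLem} shows that $T$ is a smooth graph over an open set $\cD\subset\R\times(s_-,s_+)$ of full measure. By $(a)$, the map $(r,s)$ is proper on $\spt T$ away from the lines $s=s_\pm,s_0$. So $\cD$ contains all points of this strip with $s\neq s_0$.

Fix $r$, and let $s$ tend to an end of a component of $\{s:(r,s)\in\cD\}$. The corresponding point of $T$ leaves every compact subset of $\tM$. So either $\xi_2\to+\infty$ and $z\to z_\pm$, or $\xi_2\to-\infty$ and $z\to\zeta$. At an end inside $(s_-,s_+)$ the second case occurs, so $G_T$ is continuous in $s$. At the ends $s_\pm$ the first case occurs for almost all $r$, by \eqref{bSurf}. By dominated convergence, $m(s)=\int G_T\,dr$ is continuous on $(s_-,s_+)$ and tends to $|\Delta|$ at both ends.

We have $dP_1\wedge dP_2=dP_1\wedge ds$ and $d\xi_1\wedge d\xi_2=dr\wedge d\xi_2$. So \eqref{MAForms} gives
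\begin{equation}\label{PDE}
\del_rP_1=\del_sG_T\quad\text{on }\cD.
\end{equation}
By admissibility $P_1\to0$ as $r\to-\infty$, and $P_1\to s$ as $r\to+\infty$. Integrating \eqref{PDE} over long rectangles, we find that $m(s)-s^2/2$ is locally constant for $s\neq s_0$, hence constant. Comparing the two ends gives $s_+=-s_-$. This is \eqref{ThetaEll}, and \eqref{MassEq} follows.

Finally $m(0)\geq0$ gives $\ell^2\leq a^2-b^2$. If equality holds, then $\cD$ does not contain the line $s=0$, so $s_0=0$. We conclude by \eqref{SurfStab}.
\end{proof}

\subsection{Construction by optimal transport}
Let $\theta,\ell$ be as in \eqref{ThetaEll}, with $\ell^2\leq a^2-b^2$. Let $\Delta_\ell$ be the triangle $\{P_j\geq0,\ P_1+P_2\leq\ell\}$. Choose a finite set $\mathcal B\subset\Delta_\ell$ and masses $A_\beta>0$, $\beta\in\mathcal B$, with
\[
\sum A_\beta=\tfrac12(a^2-b^2-\ell^2).
\]
Thus $\mathcal B$ is empty iff $\ell^2=a^2-b^2$. The measure $\nu=\mathbf 1_{\Delta_\ell}dP+\sum A_\beta\delta_\beta$ has mass $|\Delta|$. By the Brenier-McCann theorem \cite{McCann} there is a convex function $U$ on $\R^2$, unique up to a constant, whose gradient pushes $F\,d\xi$ forward to $\nu$. Set
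\[
\Gamma=\{(\xi,P):P\in\del U(\xi)\}\subset\R^2\times\Delta_\ell,\qquad K_\beta=\{\xi:\beta\in\del U(\xi)\}.
\]
Each $K_\beta$ is closed and convex, with nonempty interior. The map $\xi+P\colon\Gamma\to\R^2$ is a bi-Lipschitz bijection \cite{Minty}, which makes $\Gamma$ an oriented locally integral cycle. Writing $\Gamma^\circ=\Gamma\cap\{P\notin\mathcal B\}$, we have $\Gamma=\Gamma^\circ+\sum K_\beta\times\{\beta\}$ as currents. Let $\iota_\beta(\xi,P)=(\xi,2\beta-P)$.

\begin{lemma}\label{OTLem}
The following hold.
\begin{enumerate}
\item[$(i)$] $U$ is $C^1$. Outside $\bigcup K_\beta$ it is smooth and $\nabla U$ lies in the interior of $\Delta_\ell$. The surface $\Gamma^\circ$ is sLag of phase $e^{\ii\theta}$, and so is $-(\iota_\beta)_*\Gamma^\circ$ for every $\beta\in\R^2$.
\item[$(ii)$] For $\beta\in\mathcal B$, the cycle $\Gamma-(\iota_\beta)_*\Gamma$ is a smooth embedded sLag near $P=\beta$.
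\item[$(iii)$] On $\Gamma$ we have $P_j\to0$ as $y_j\to0$, $s\to\ell$ as $x\to a$, and $s\to0$ as $x\to b$. If $0\in\mathcal B$, then $P=0$ for $x$ close to $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ As a function of $\xi+P$, the component $\xi$ is the gradient of the Legendre transform of $U+\frac12\xi\cdot\xi$. Its derivative is almost everywhere a symmetric matrix with eigenvalues in $[0,1]$. So $\Gamma$ is Lagrangian, and the forms
\[
d\xi_1\wedge d\xi_2,\qquad dP_1\wedge dP_2,\qquad \Theta=d\xi_1\wedge dP_2+dP_1\wedge d\xi_2
\]
are nonnegative on it.

If two points of $\Gamma$ satisfy $(\xi-\xi')\cdot(P-P')=0$, then both subgradient inequalities between them are equalities, so the segment joining them lies in $\Gamma$. Hence the fibres of $\xi$, of $P$ and of each $\pi_k$ on $\Gamma$ are convex. By the area formula almost all fibres are countable, and so have at most one point.

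Thus $F\,d\xi_1\wedge d\xi_2$ defines a measure on $\Gamma$ whose image under $P$ is $\nu$. For compact $\mathcal E\subset\Gamma^\circ$, the sets $\mathcal E$ and $\Gamma\cap P^{-1}(P(\mathcal E))$ differ only over a $\nu$-null set. So
\[
\int_{\mathcal E}F\,d\xi_1\wedge d\xi_2=\nu(P(\mathcal E))=|P(\mathcal E)|=\int_{\mathcal E}dP_1\wedge dP_2.
\]
By \eqref{MAForms}, $e^{-\ii\theta}\Omega$ is real on $\Gamma^\circ$. By \eqref{Positive} we have $\Theta=(|e_1^\top|^2+|e_2^\top|^2)e^{-\ii\theta}\Omega$ there. The coefficient is nonzero, because $e^{-\ii\theta}\Omega$ is not real on $\ii\R^2$. So $\Gamma^\circ$ is a sLag cycle in $\{P\notin\mathcal B\}$. The map $\iota_\beta$ preserves $\Imm(e^{-\ii\theta}\Omega)$ and changes the signs of $\omega_M$ and $\Theta$, so $-(\iota_\beta)_*\Gamma^\circ$ has the same phase.

Suppose $\Gamma^\circ$ contained an open piece of a fibre of $\pi_k$. By (F2) it would contain a whole line $(\xi+\R k)\times\{P\}$. By monotonicity of $\del U$, the function $P\cdot k$ would then be constant on $\Gamma$, which is absurd. So Lemma \ref{GraphLem} applies for all $k$. Therefore $\Gamma^\circ$ is smooth and has no tangent vector of the form $(0,k^\perp)$, that is, it is locally a smooth graph over $\xi$. Each set $\del U(\xi)$ is then countable and convex, hence a point, so $U$ is $C^1$. Outside $\bigcup K_\beta$ we have $\det D^2U=F>0$, so $\nabla U$ is an open map there.

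$(ii)$ The pieces $K_\beta\times\{\beta\}$ cancel, so near $P=\beta$ we have a sLag cycle. It remains to check smoothness at $(\xi^0,\beta)$, for $\xi^0\in\del K_\beta$. Choose $k$ such that $\xi^0-k$ is interior to $K_\beta$. For $\xi$ near $\xi^0$ we have $\xi-k\in K_\beta$, and monotonicity gives $(\nabla U(\xi)-\beta)\cdot k\geq0$. So, near this point, $\pi_k$ maps $\Gamma^\circ$ and $\iota_\beta\Gamma^\circ$ injectively into opposite half planes. Lemma \ref{GraphLem} applies.

$(iii)$ We bound the Legendre transform $U^*$ by a Sobolev argument, as in \cite{BermanBerndtsson}. Since $\nabla u$ grows logarithmically near $\del\Delta$ \cite{Abreu},
\[
\int_{\Delta_\ell}|\nabla U^*|^3\,dP\leq\int|\xi|^3F\,d\xi=\int_\Delta|\nabla u|^3\,dy<\infty,
\]
with Euclidean norms. By Morrey's inequality $|U^*|\leq C$ on $\Delta_\ell$. Put $\xi_0=0$ and $P_0=\ell-s$. For $(\xi,P)\in\Gamma$ and each vertex $P'$ of $\Delta_\ell$ we have $\xi\cdot P-U^*(P)\geq\xi\cdot P'-U^*(P')$. This gives
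\[
\sum_{j=0}^2P_j\Big(\max_{0\leq i\leq2}\xi_i-\xi_j\Big)\leq2C.
\]
All terms are nonnegative, and the three limits follow from the description of the boundary in Section \ref{MirrorSec}. Finally, $U$ is nondecreasing in each variable. If $0\in\mathcal B$, its minimum set $K_0$ therefore contains all $\xi$ with $\max(\xi_1,\xi_2)$ sufficiently negative.
\end{proof}

\subsection{Proof of Theorem \ref{SurfThm}}
\begin{proof}[Proof of $(i)$]
Non-existence is Proposition \ref{NecProp}.

For existence, take $\mathcal B=\{0\}$ on $\cF^+$ and $\mathcal B=\emptyset$ on $\cW$, and set $T_\ell=\Gamma-(\iota_0)_*\Gamma$. By Lemma \ref{OTLem} and \eqref{SurfStab}, this is an admissible sLag cycle satisfying $(a)$. Over each line $r=\text{const}$, the function $z$ on $\Gamma$ and on $\iota_0\Gamma$ starts from the same value and ends at $z_+$ and $z_-$ respectively. This gives $(b)$. On $\cW$, the graphs $P=\pm\nabla U$ are disjoint smooth sections with boundary values $(p_\pm,q)$. On $\cF^+$, the cycle $T_\ell$ stays away from $x=b$. So by the proof of Proposition \ref{NecProp} it is a smooth graph over all of $\R\times(-\ell,\ell)$.

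For uniqueness, let $T$ be any representative and let $0<\ell'<\ell$. Replace $p_\pm$ by $\bar p\pm\ell'/\sin\theta$. These data are stable and have the same $\theta$, so we obtain a connected sLag $T'=T_{\ell'}$. Consider its translates $T'_c=T'+\ii c(e_1-e_2)$ and the bounded set
\[
\Lambda=\{c\in\R : T\cap T'_c\neq\emptyset\}.
\]
Over $x=a$ the limit points of $T$ have $s=\pm\ell$, while those of $T'_c$ have $s=\pm\ell'$. So $T'_c$ is never contained in $T$, and $\Lambda$ is open by (F2). Over $x=b$ the cycle $T'_c$ has no limit points. Over $y_j=0$ its limit points have $\eta_j=\pm c$. So for $c\neq0$ the two cycles have no common limit point, and by compactness $\Lambda\setminus\{0\}$ is closed in $\R\setminus\{0\}$. It follows that $\Lambda\subset\{0\}$, and hence that $\Lambda$ is empty.

The translation fixes $\xi$ and $s$, and adds $c\sin\theta$ to $P_1$. Thus $T$ and $T'$ never have the same value of $\xi_2$ over a point $(r,s)$. So $G_T\neq G_{T'}$ everywhere on $\R\times(-\ell',\ell')$. As $s\to\ell'$, we have $G_{T'}\to G(r,\infty)>G_T(r,\ell')$. By continuity in $s$, we get $G_T<G_{T'}$. Now \eqref{MassEq} gives
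\[
\int_\R|G_{T'}-G_T|\,dr=\tfrac12(\ell^2-\ell'^2),\qquad |s|<\ell'.
\]
Letting $\ell'\to\ell$ shows that $G_T$ does not depend on $T$. This determines $\xi_2(r,s)$ for $s\neq s(\zeta)$. Then \eqref{PDE} and the limit as $r\to-\infty$ determine $P_1$, and so $T$.
\end{proof}

\begin{proof}[Proof of $(ii)$]
The deck group acts by $P\mapsto P+m\sin\theta$, $m\in\Z^2$. Let $\mathcal B$ consist of $0$ and the $\binom{N-1}{2}$ points of $\frac12\sin\theta\cdot\Z^2$ interior to $\Delta_\ell$. The masses $A_\beta$ range over an open simplex of this dimension. For $\beta\neq0$ the set $K_\beta=\del U^*(\beta)$ is compact.

All the $\iota_\beta$, $\beta\in\mathcal B$, induce the same involution of $M$. So the pieces over the sets $K_\beta$ cancel in the image $L$ of $\Gamma-(\iota_0)_*\Gamma$ in $M$. Over the complement of $\bigcup K_\beta$, the two sheets $P=\pm\nabla U$ are disjoint in $M$: an intersection would give an interior point $\nabla U$ of $\Delta_\ell$ lying in $\frac12\sin\theta\cdot\Z^2$ but not in $\mathcal B$. Along each $\del K_\beta$ the sheets join smoothly, by Lemma \ref{OTLem} $(ii)$. So $L$ is a properly embedded sLag, and it satisfies the boundary conditions by Lemma \ref{OTLem} $(iii)$.

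The $K_\beta$ are disjoint closed convex sets containing no line, and only $K_0$ is unbounded. So their complement is connected, and therefore so is $L$. On this complement, $L$ determines $\nabla U$ up to a constant, as the sheet on which $\del P/\del\xi$ is positive definite. The boundary conditions fix the constant. So different masses give different surfaces.

For the last claim, note that $\theta$ and $\ell$ are fixed, that $F$ converges in $L^1$, and that $\sum A_\beta\to0$. Normalise $U(0)=0$. The functions $U$ are uniformly Lipschitz, and any locally uniform limit is convex, with gradients converging almost everywhere. So it solves the limiting transport problem, and by uniqueness it is the solution on the wall. The parametrisations of $\Gamma$ by $\xi+P$ are uniformly Lipschitz and converge locally uniformly. Hence, identifying the mirrors through the coordinates $(\xi,\eta)$, the currents $L$ converge to the image of $L_+-L_-$.
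\end{proof}

\end{document}
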